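\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ZPP}{\mathsf{ZPP}}

\title{The approximation threshold of set cover with intersection one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Set Cover on a universe of size $n$, restricted to families in which any two sets share at most one element. Kumar, Arya and Ramesh proved that this problem is hard to approximate within a factor $o(\log n)$. Guruswami and Sandeep showed that the greedy algorithm achieves the ratio $\frac12\ln n+1$, and asked for the optimal ratio. Our main result is that it is
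\[ \left(\tfrac12+o(1)\right)\ln n \]
unless $\NP=\ZPP$. The same holds when the family is also required to have no triangles. They also asked whether the ratio $c\ln t$ with $c<1$ is attainable when all sets have size at most $t$. We show that it is not: the ratio $\ln t-O(\ln\ln t)$ is $\NP$-hard for families of any fixed girth. Finally, we determine the optimal ratio in terms of $n$ up to a factor of two for every girth, and show that $\frac12\ln n$ is the threshold for Dominating Set in $C_4$-free graphs.
\end{abstract}

\section{Introduction}

\subsection{Definitions}
A \emph{hypergraph} $H$ consists of a finite vertex set $V(H)$ and a finite list of subsets of $V(H)$, called edges. Edges may repeat, and $n$ denotes the number of \emph{edges}. A \emph{cover} is a set of vertices that meets every edge, and $\tau(H)$ is the least size of a cover. If some edge is empty, we put $\tau(H)=\infty$. The \emph{degree} of a vertex is the number of edges containing it, and the \emph{codegree} of two vertices is the number of edges containing both.

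Finding a minimum cover is the Set Cover problem: the vertices are the sets, and each element of the universe gives the edge consisting of the sets that contain it. Thus $n$ is the size of the universe, degrees are sizes of sets, and codegrees are sizes of pairwise intersections. A hypergraph is \emph{linear} if all codegrees are at most $1$. The corresponding instances are known as \emph{simple set systems}, or as \emph{Set Cover with intersection~$1$}.

A \emph{cycle} of length $m\ge2$ consists of distinct vertices $v_1,\dots,v_m$ and distinct edges $e_1,\dots,e_m$ with $v_i,v_{i+1}\in e_i$, where indices are taken modulo $m$. Equivalently, it is a cycle of length $2m$ in the vertex--edge incidence graph. The \emph{girth} of $H$ is the least length of a cycle. So $H$ is linear exactly when its girth is at least $3$.

A \emph{$\rho$-approximation algorithm} is a deterministic polynomial-time algorithm that, given a hypergraph $H$ without empty edges, returns a cover of size at most $\max\{1,\rho\}\,\tau(H)$. The \emph{greedy algorithm} repeatedly picks a vertex lying in the largest number of uncovered edges. We write $[m]=\{1,\dots,m\}$.

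\subsection{Set Cover and its linear case}
On hypergraphs of maximum degree $t$, the greedy algorithm has ratio at most $1+\ln t\le1+\ln n$ \cite{johnson74,lovasz75}. For general hypergraphs this is optimal. Following Lund and Yannakakis~\cite{ly94}, Feige~\cite{feige98} ruled out the ratio $(1-\varepsilon)\ln n$ unless $\NP$ has slightly superpolynomial algorithms. Moshkovitz~\cite{moshkovitz15} and Dinur and Steurer~\cite{ds14} weakened the assumption to $\mathsf P\ne\NP$. For constant $t$, Trevisan~\cite{trevisan01} proved that the ratio $\ln t-O(\ln\ln t)$ is $\NP$-hard.

The instances produced by these reductions have very large codegrees. Motivated by the problem of covering points by lines, Kumar, Arya and Ramesh~\cite{kar00} studied linear hypergraphs. They proved that the ratio $o(\log n)$ is impossible unless $\NP\subseteq\mathsf{ZTIME}(n^{O(\log\log n)})$. This gives the order of magnitude, but not the leading constant. Guruswami and Sandeep~\cite{gs} found that linearity does affect the constant: on linear hypergraphs the greedy algorithm has ratio $\frac12\ln n+1$, and this analysis is tight up to an additive constant. They asked whether other algorithms can do better.

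\begin{question}[Guruswami--Sandeep~\cite{gs}]\label{q:main}\hfill
\begin{enumerate}[(a)]
\item What is the best approximation ratio for Set Cover on simple set systems?
\item If in addition all sets have size at most $t$, can one achieve the ratio $c\ln t$ for some $c<1$?
\end{enumerate}
\end{question}

\subsection{Our results and organization of the paper}
In Section~\ref{sec:lower} we answer both parts of Question~\ref{q:main}. For part (a), the greedy algorithm turns out to be asymptotically optimal, even when triangles are forbidden as well.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$. Unless $\NP=\ZPP$, there is no $(\frac12-\varepsilon)\ln n$-approximation algorithm for linear hypergraphs. This holds even for hypergraphs of girth at least $4$.
\end{theorem}

The answer to part (b) is negative, and remains so for every girth.

\begin{theorem}\label{thm:bounded}
There are absolute constants $c$ and $t_0$ such that the following holds for all integers $t\ge t_0$ and $g\ge3$. Unless $\mathsf P=\NP$, there is no $(\ln t-c\ln\ln t)$-approximation algorithm for hypergraphs of maximum degree at most $t$ and girth at least $g$.
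\end{theorem}

When the ratio is measured in terms of $n$, larger girth does help. The next theorem shows that the leading constant has order $1/g$. In particular, girth $4$ cannot be replaced by girth $5$ in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:girth}
Fix $g\ge3$ and $\varepsilon>0$, and consider hypergraphs of girth at least $g$.
\begin{enumerate}[(a)]
\item Unless $\NP=\ZPP$, there is no $\bigl(\frac1{g-1}-\varepsilon\bigr)\ln n$-approximation algorithm.
\item The greedy algorithm has ratio at most $\frac{1}{\lceil g/2\rceil}\ln n+5$.
\end{enumerate}
\end{theorem}

Part (a) is proved in Section~\ref{sec:lower} and part (b) in Section~\ref{sec:upper}. In Section~\ref{sec:upper} we also show that the constant $\frac12$ does not change if we allow bounded intersections, or costs on the sets.

\begin{theorem}\label{thm:upper}\hfill
\begin{enumerate}[(a)]
\item If all codegrees are at most $s$, where $s\ge1$, then the greedy algorithm has ratio at most $\frac12\ln(sn)+4$.
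\item In a linear hypergraph with nonnegative vertex costs, a cover of cost at most $\frac12\ln n+3$ times the minimum can be found in polynomial time.
\end{enumerate}
\end{theorem}

Finally, in Section~\ref{sec:dom} we apply these results to domination in graphs.

\begin{corollary}\label{cor:dom}
On $n$-vertex graphs with no $C_4$ subgraph, Minimum Dominating Set can be approximated within $\frac12\ln n+5$. Unless $\NP=\ZPP$, it cannot be approximated within $(\frac12-\varepsilon)\ln n$ for any $\varepsilon>0$, even on bipartite graphs of girth at least $8$.
\end{corollary}

All the lower bounds come from one reduction. Its starting point is the partition gadget of Feige~\cite{feige98}, applied to a projection game as in Moshkovitz~\cite{moshkovitz15}. We then replace each vertex by many copies and sample edges, a standard way of obtaining linear instances (see \cite{kar00,gs}). To avoid any loss in the constant, we place the sampled edges inside the edges of a fixed dense hypergraph of the required girth. If that hypergraph has degree $D$, we obtain a gap close to $\ln D$.

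The reduction is randomized for Theorem~\ref{thm:main} and deterministic for Theorem~\ref{thm:bounded}. We do not solve the problem, raised in \cite{kar00}, of obtaining logarithmic hardness by a deterministic reduction.

\section{Lower bounds}\label{sec:lower}

\subsection{Preliminaries}
A \emph{projection game} $G$ consists of a biregular bipartite multigraph with sides $A$ and $B$, an alphabet $\Sigma$, and a map $\Sigma\to\Sigma$ for each edge. Let $r\ge1$ be the degree of the vertices of $B$. For $b\in B$ and $i\in[r]$, let $a(b,i)\in A$ be the other end of the $i$th edge at $b$, and let $\pi_{b,i}$ be the map of this edge. A labelling $\varphi:A\cup B\to\Sigma$ \emph{satisfies} the edge if $\pi_{b,i}(\varphi(a(b,i)))=\varphi(b)$. The \emph{value} $\val(G)$ is the largest fraction of edges satisfied by a labelling. The \emph{size} of $G$ is the maximum of $|\Sigma|$ and the number of edges.

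We use two standard hardness results.

\begin{theorem}[Moshkovitz--Raz~\cite{mr10}, Dinur--Steurer~\cite{ds14}]\label{thm:ds}
For every constant $c>0$, it is $\NP$-hard to distinguish projection games of size $N$ and value $1$ from those of size $N$ and value at most $(\ln N)^{-c}$.
\end{theorem}

\begin{theorem}[Raz~\cite{raz98}; see Feige~\cite{feige98}]\label{thm:raz}
There is an absolute constant $c_0$ such that, for every fixed $0<\delta<\frac12$, it is $\NP$-hard to distinguish value $1$ from value at most $\delta$ among projection games whose degrees and alphabet size are at most $\delta^{-c_0}$.
\end{theorem}

Fix a game $G$ and an integer $d\ge3$. A \emph{seed} is a tuple $\xi=(i_1,\dots,i_d,\chi)$ with $i_j\in[r]$ and $\chi:\Sigma\to[d]$. Let $\Xi$ be the set of all seeds. For $b\in B$ and $\xi\in\Xi$, define a subset of $A\times\Sigma$ by
\[
e(b,\xi)=\bigl\{(a(b,i_j),\sigma)\;:\; j\in[d],\ \sigma\in\Sigma,\ \chi(\pi_{b,i_j}(\sigma))=j\bigr\}.
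\]

\begin{observation}\label{obs:complete}
If $\varphi$ satisfies all edges of $G$, then $\{(a,\varphi(a)):a\in A\}$ meets every set $e(b,\xi)$.
\end{observation}
\begin{proof}
Take $j=\chi(\varphi(b))$ and $\sigma=\varphi(a(b,i_j))$.
\end{proof}

The next lemma is the soundness argument of \cite{feige98,moshkovitz15}, in a form that counts the sets left uncovered.

\begin{lemma}\label{lem:miss}
Let $\lambda>0$ and suppose that $\val(G)\le1/(6d^5\lambda^2)$. Let $X\subseteq A\times\Sigma$ satisfy $|X|\le\lambda|A|$. Then, for independent uniform $b\in B$ and $\xi\in\Xi$,
\[
\Pr[\,e(b,\xi)\cap X=\emptyset\,]\ \ge\ \frac1{3d}\exp\Bigl(-\frac{d+1}{d-1}\,\lambda\Bigr).
\]
\end{lemma}
\begin{proof}
For $a\in A$ let $L_a=\{\sigma:(a,\sigma)\in X\}$. Put
\[
P_j=\pi_{b,i_j}\bigl(L_{a(b,i_j)}\bigr),\qquad Z=\sum_{j=1}^d\bigl|L_{a(b,i_j)}\bigr|,\qquad z=(d+1)\lambda .
\]
By biregularity each $a(b,i_j)$ is uniform in $A$, so $\E Z\le d\lambda$. Markov's inequality gives
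\begin{equation}\label{eq:markov}
\Pr[Z\le z]\ge\frac1{d+1}\ge\frac2{3d}.
\end{equation}

Let $\gamma$ be the probability that $L_{a(b,i_1)}$ and $L_{a(b,i_2)}$ both have size at most $z$ and $P_1\cap P_2\ne\emptyset$. Consider the following random labelling, in which all choices are independent. Each $a\in A$ receives a uniform element of $L_a$. Each $b\in B$ picks a uniform $i'\in[r]$ and a uniform $\sigma\in L_{a(b,i')}$, and receives $\pi_{b,i'}(\sigma)$. When a list is empty, an arbitrary label is used. This labelling satisfies a uniformly random edge with probability at least $\gamma/z^2$, so $\gamma\le z^2\val(G)$. Hence the probability that $Z\le z$ and some two of $P_1,\dots,P_d$ intersect is at most
\[
\binom d2z^2\val(G)\le2d^4\lambda^2\val(G)\le\frac1{3d}.
\]

Together with \eqref{eq:markov}, this shows that with probability at least $1/(3d)$ over $b,i_1,\dots,i_d$, we have $Z\le z$ and the sets $P_j$ are pairwise disjoint. Fix such an outcome. The set $e(b,\xi)$ misses $X$ exactly when, for each $j$, the map $\chi$ avoids the value $j$ on $P_j$. By disjointness, this has probability
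\[
\Bigl(1-\frac1d\Bigr)^{\sum_j|P_j|}\ge\exp\Bigl(-\frac z{d-1}\Bigr).\qedhere
\]
\end{proof}

We now construct the hypergraphs that will carry the reduction. We identify a set of words $W\subseteq[q]^k$ with the $k$-partite hypergraph on $[k]\times[q]$ that has an edge $\{(i,w_i):i\in[k]\}$ for each $w\in W$. We call $W$ a \emph{$(q,D)$-frame of length $k$ and slack $\eta$} if its maximum degree is at most $D$ and $|W|\ge(1-\eta)qD$. The degree condition also gives $|W|\le qD$.

The first construction is a greedy one, in the manner of Erd\H os and Sachs~\cite{es63}.

\begin{lemma}\label{lem:greedyframe}
Let $k,D,d\ge2$ and $g\ge3$ be integers, and let $q=2dk(kD)^{g-2}$. A $(q,D)$-frame of length $k$, slack $1/d$ and girth at least $g$ can be constructed in time polynomial in $q$.
\end{lemma}
\begin{proof}
Start with $W=\emptyset$ and add words while $|W|<(1-1/d)qD$. At any such moment, each of the $k$ parts has more than $q/d=2k(kD)^{g-2}$ vertices of degree less than $D$. At most $\sum_{i=0}^{g-2}(kD)^i\le2(kD)^{g-2}$ vertices can be reached from a given vertex by a path of at most $g-2$ edges. So we can pick, one part at a time, $k$ vertices of degree less than $D$, no two of which are joined by such a path. They form a new word, and adding it creates no cycle of length less than $g$.
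\end{proof}

For girth $4$ we can do better. The following is the construction of Ruzsa and Szemer\'edi~\cite{rs78} and of Erd\H os, Frankl and R\"odl~\cite{efr86}, based on Behrend's spheres~\cite{behrend46}. We include the proof because we need $k$ to be a power of $q$.

\begin{lemma}\label{lem:behrend}
Fix an integer $\ell\ge4$. For an integer $k\ge\ell$, put $q=k^{\ell^2+\ell}$ and $D=k^{\ell^2-3\ell}$. In time polynomial in $k$, one can construct a $(q,D)$-frame $W$ of length $k$ and slack $0$, and a set $W_0$ of $q$ further words, such that any two words of $W_0$ differ in every coordinate and $W\cup W_0$ has girth at least $4$.
\end{lemma}
\begin{proof}
Let $R=k^\ell$, and identify $[q]$ with the group $Q=(\mathbb Z/kR\mathbb Z)^\ell$. The Euclidean norm takes at most $\ell R^2$ values on $\{0,\dots,R-1\}^\ell$, and $R^{\ell-2}/\ell\ge D+1$. So this box contains distinct vectors $y_0,\dots,y_D$ of equal norm. Put $w(x,y)=(x+iy)_{i\in[k]}\in Q^k$, and let
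\[
W=\{w(x,y_j):x\in Q,\ j\in[D]\},\qquad W_0=\{w(x,y_0):x\in Q\}.
\]
For fixed $y$, the words $w(x,y)$ contain each symbol exactly once in each coordinate.

Suppose that $w(x,y)$ and $w(x',y')$ agree in coordinates $i<j$. Then $(j-i)y=(j-i)y'$ in $Q$. The entries on both sides lie in $[0,kR)$, so $y=y'$ and then $x=x'$. Thus the listed words are distinct, $W$ is a frame of slack $0$, and $W\cup W_0$ is linear.

The vertices of a cycle of length $3$ lie in three different parts $i<j<m$. Let $y,y',y''$ be the vectors of its edges that join parts $i$ and $j$, parts $j$ and $m$, and parts $i$ and $m$, respectively. Then
\[
(j-i)y+(m-j)y'=(m-i)y''
\]
in $Q$. Again the entries on both sides lie in $[0,kR)$, so the equation holds over the integers. Since the three vectors have equal norm, strict convexity gives $y=y'=y''$. But distinct words with the same vector share no vertex, a contradiction.
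\end{proof}

\subsection{The reduction}\label{sec:reduction}
The reduction uses the following data.
\begin{itemize}
\item A projection game $G$, an integer $d\ge3$, and an integer $h\ge2$ with $r\le h$ and $\Sigma\subseteq[h]$.
\item Colourings $\alpha:A\to[h]$ and $\beta:B\to[h]$ in which distinct vertices with a common neighbour receive different colours.
\item A $(q,D)$-frame $W$ of length $k=h^2$ and slack $1/d$, where $D>18d^2h^4$. We index its coordinates by $[h]\times[h]$.
\end{itemize}
Set
\begin{equation}\label{eq:lambda}
\lambda=\frac{d-1}{d+1}\,\ln\frac D{18d^2h^4},\qquad \rho=\Bigl(1-\frac2d\Bigr)\lambda .
\end{equation}

Let $V=A\times\Sigma\times[q]$. A word $w$ selects one copy of each pair $(a,\sigma)$, namely
\[
v_w(a,\sigma)=\bigl(a,\sigma,w_{(\alpha(a),\sigma)}\bigr)\in V.
\]
Let $e(b,\xi,w)$ be the image of $e(b,\xi)$ under $v_w$. A \emph{sample} $\omega$ assigns to each $w\in W$ a pair $(c_w,\xi_w)\in[h]\times\Xi$. We define $H_\omega$ to be the hypergraph on $V$ with one edge $e(b,\xi_w,w)$ for each pair $(b,w)\in B\times W$ such that $\beta(b)=c_w$.

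\begin{lemma}\label{lem:structure}
For every sample $\omega$, the following hold.
\begin{enumerate}[(a)]
\item $H_\omega$ has maximum degree at most $D$, and its girth is at least that of $W$.
\item If $\beta$ is injective, then $H_\omega$ has at most $qD$ edges.
\item If $\val(G)=1$, then $\tau(H_\omega)\le q|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Map the vertex $(a,\sigma,x)$ of $H_\omega$ to the vertex $((\alpha(a),\sigma),x)$ of $W$, and map the edge indexed by $(b,w)$ to $w$. This is a homomorphism of incidence graphs. We claim that it is injective on every neighbourhood.

The vertices of the edge $(b,w)$ have the form $v_w(a,\sigma)$ with $a$ adjacent to $b$. They have distinct images because $\alpha$ is injective on the neighbours of $b$. Next, suppose that the edges $(b,w)$ and $(b',w)$ both contain $(a,\sigma,x)$. Then $b$ and $b'$ are neighbours of $a$ with the same colour $c_w$, so $b=b'$. This proves the claim.

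The degree bound follows. Moreover, a cycle in the incidence graph of $H_\omega$ maps to a closed non-backtracking walk, and such a walk contains a cycle of no greater length. This proves (a). In (b), each word gives at most one edge. For (c), let $\varphi$ satisfy all edges of $G$. By Observation~\ref{obs:complete}, the set $\{(a,\varphi(a),x):a\in A,\ x\in[q]\}$ is a cover.
\end{proof}

For $b\in B$ and $C\subseteq V$, let
\[
M(b,C)=\{(w,\xi)\in W\times\Xi\;:\;e(b,\xi,w)\cap C=\emptyset\}.
\]
Call the pair $(b,C)$ \emph{heavy} if $|M(b,C)|\ge6h^4q|\Xi|$. Call a sample \emph{good} if for every heavy pair $(b,C)$ there is a word $w$ with $c_w=\beta(b)$ and $(w,\xi_w)\in M(b,C)$.

\begin{lemma}\label{lem:good}
A uniformly random sample is good with probability at least $2/3$.
\end{lemma}
\begin{proof}
The pairs $(c_w,\xi_w)$ are independent. So the condition for a given heavy pair fails with probability at most
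\[
\exp\Bigl(-\frac{|M(b,C)|}{h|\Xi|}\Bigr)\le e^{-6h^3q}.
\]
This condition depends on $(b,C)$ only through the colour $\beta(b)$ and the following data for each $i\in[r]$: the colour $\alpha(a(b,i))$, the map $\pi_{b,i}$, and the set $\{(\sigma,x):(a(b,i),\sigma,x)\in C\}$. Hence the number of distinct conditions is at most
\[
h\bigl(h\cdot h^h\cdot2^{hq}\bigr)^h\le e^{4h^3q}.
\]
The probability that one of them fails is at most $e^{-2h^3q}<1/3$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\omega$ is good and $\val(G)\le1/(6d^5\lambda^2)$, then $\tau(H_\omega)>\rho\,q|A|$.
\end{lemma}
\begin{proof}
Let $C\subseteq V$ with $|C|\le\rho\,q|A|$. For $w\in W$ put
\[
X_w=\{(a,\sigma):v_w(a,\sigma)\in C\}.
\]
Each vertex of $V$ is selected by at most $D$ words, so $\sum_w|X_w|\le D|C|$. Therefore at most $(1-2/d)qD$ words have $|X_w|>\lambda|A|$. Since $|W|\ge(1-1/d)qD$, at least $qD/d$ words have $|X_w|\le\lambda|A|$.

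The set $e(b,\xi,w)$ misses $C$ exactly when $e(b,\xi)$ misses $X_w$. For each of the words just found, Lemma~\ref{lem:miss} and \eqref{eq:lambda} show that this happens for at least a fraction
\[
\frac1{3d}\cdot\frac{18d^2h^4}D=\frac{6dh^4}D
\]
of the pairs $(b,\xi)$. Thus the average of $|M(b,C)|$ over $b\in B$ is at least
\[
\frac{qD}d\cdot\frac{6dh^4}D\,|\Xi|=6h^4q|\Xi|.
\]
So some pair $(b,C)$ is heavy. As $\omega$ is good, some edge of $H_\omega$ misses $C$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:girth}(a)}\label{sec:mainproof}
Put $\theta=1/2$ for Theorem~\ref{thm:main} and $\theta=1/(g-1)$ for Theorem~\ref{thm:girth}(a). We may assume that $\varepsilon<\theta$. Let $\ell$ be an integer that is large in terms of $\varepsilon$ and $\theta$. Let $G$ be a game of size $N$ from Theorem~\ref{thm:ds} with $c=3$. We may assume that $N$ is large in terms of $\ell$.

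Take $d=\ell$, $h=N$ and $k=N^2$, and let $\alpha$ and $\beta$ be injective. We choose the frame as follows.
\begin{itemize}
\item For Theorem~\ref{thm:main}, use Lemma~\ref{lem:behrend}. Then $qD=D^{2+4/(\ell-3)}$.
\item For Theorem~\ref{thm:girth}(a), use Lemma~\ref{lem:greedyframe} with $D=k^\ell$. Then $qD\le k^gD^{g-1}=D^{g-1+g/\ell}$.
\end{itemize}
In both cases $q$ and $D$ are polynomial in $N$, and $D\ge k^\ell$. Since $18d^2h^4\le k^3\le D^{3/\ell}$, it follows from \eqref{eq:lambda} that
\begin{equation}\label{eq:gap}
\rho\ \ge\ \Bigl(1-\frac7\ell\Bigr)\ln D\ \ge\ \Bigl(\theta-\frac\varepsilon2\Bigr)\ln(qD).
\end{equation}
Also $\lambda=O(\ln N)$, so $(\ln N)^{-3}\le1/(6d^5\lambda^2)$.

Suppose that there is a $(\theta-\varepsilon)\ln n$-approximation algorithm. Draw a random sample $\omega$ and build $H_\omega$, which takes polynomial time. By Lemma~\ref{lem:structure}, this hypergraph has the required girth and $n\le qD$. Reject $G$ if $H_\omega$ has an empty edge. Otherwise run the algorithm, and accept exactly when it returns a cover of size at most $\rho\,q|A|$.

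If $\val(G)=1$, we always accept, by Lemma~\ref{lem:structure}(c) and \eqref{eq:gap}. If $\val(G)\le(\ln N)^{-3}$, we reject with probability at least $2/3$, by Lemmas~\ref{lem:good} and~\ref{lem:sound}. Hence $\NP\subseteq\mathsf{coRP}$. Taking complements gives $\mathsf{coNP}\subseteq\mathsf{RP}\subseteq\NP$. So $\NP=\mathsf{coNP}=\mathsf{RP}=\mathsf{coRP}$, and therefore $\NP=\ZPP$.
\qed

\begin{remark}
The same proof excludes bounded-error randomized algorithms unless $\NP\subseteq\mathsf{BPP}$.
\end{remark}

\begin{remark}
For $g\ge5$ the two constants in Theorem~\ref{thm:girth} differ. The constant obtained above is the limiting value of $\ln D/\ln(qD)$, so denser frames would improve it. The best possible density is a Tur\'an problem for hypergraphs of given girth; see \cite{htt24} for the case of fixed $k$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:bounded}}
Let $t$ be large, and put $d=\lceil\ln t\rceil$ and $\delta=1/(6d^7)$. Let $G$ be a game from Theorem~\ref{thm:raz}. Its degrees and alphabet size are at most $h_0=\lceil\delta^{-c_0}\rceil$. Put $h=h_0^2$, so that $h=(\ln t)^{O(1)}$. Each vertex of $G$ shares a neighbour with fewer than $h$ other vertices, so colourings $\alpha$ and $\beta$ can be found greedily.

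Take the frame of girth at least $g$ from Lemma~\ref{lem:greedyframe}, with $k=h^2$ and $D=t$. For large $t$ we have $t>18d^2h^4$, and \eqref{eq:lambda} gives
\[
\rho\ge\ln t-c\ln\ln t\ge1
\]
for an absolute constant $c$. None of these estimates involves $g$. Moreover $\lambda\le d$, so $\delta\le1/(6d^5\lambda^2)$.

The numbers $q$, $|W|$ and $|\Xi|$ are bounded in terms of $t$ and $g$, and hence so is the number of samples. For a fixed $b$, the set $M(b,C)$ depends only on the vertices $(a,\sigma,x)\in C$ with $a$ adjacent to $b$. There are boundedly many such vertices in $V$. So we can test in polynomial time whether a sample is good. A good sample $\omega$ exists by Lemma~\ref{lem:good}, and we find one by trying all samples.

By Lemma~\ref{lem:structure}, the hypergraph $H_\omega$ has maximum degree at most $t$ and girth at least $g$, and $\tau(H_\omega)\le q|A|$ if $\val(G)=1$. By Lemma~\ref{lem:sound}, $\tau(H_\omega)>\rho\,q|A|$ if $\val(G)\le\delta$. An empty edge can occur only in the second case. So a $(\ln t-c\ln\ln t)$-approximation algorithm would distinguish the two cases in deterministic polynomial time.
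\qed

\section{Upper bounds}\label{sec:upper}

\subsection{Preliminaries}
As in the analysis of the linear case in \cite{gs}, we split the run of the greedy algorithm into two phases. The next lemma shows that a long first phase forces a dense bipartite configuration.

Say that a multigraph $F$ is \emph{carried} by $H$ if $V(F)\subseteq V(H)$ and the edges of $F$ can be assigned distinct edges of $H$ that contain them. Then $F$ has at most $n$ edges, and each cycle of $F$, including one of length $2$, gives a cycle of the same length in $H$.

\begin{lemma}\label{lem:phases}
Let $T\ge2$. Suppose that $H$ carries no nonempty bipartite multigraph of minimum degree greater than $T/2$. Then the greedy algorithm returns at most $(3+\ln T)\,\tau(H)$ vertices.
\end{lemma}
\begin{proof}
Let $O$ be a minimum cover and $\tau=|O|$. Call a vertex picked by the algorithm \emph{large} if it covers more than $T$ new edges. The large vertices are picked first. The edges that remain after them form a hypergraph of maximum degree at most $T$, on which the algorithm picks at most $(1+\ln T)\tau$ vertices \cite{johnson74,lovasz75}. It is therefore enough to show that there are at most $2\tau$ large vertices.

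Otherwise there is a set $P$ of $\tau$ large vertices outside $O$. For each $v\in P$ and each edge $e$ first covered by $v$, join $v$ to one vertex of $e\cap O$. This gives a bipartite multigraph carried by $H$, with $2\tau$ vertices and more than $T\tau$ edges. Repeatedly delete vertices of degree at most $T/2$. This removes at most $T\tau$ edges, so what remains is nonempty and has minimum degree greater than $T/2$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:girth}(b) and~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:girth}(b)]
Let $m=\lceil g/2\rceil$ and $T=2n^{1/m}+2$. Suppose that $H$ carries a nonempty bipartite multigraph $F$ of minimum degree greater than $T/2$. The cycles of $F$ have even length at least $g$, and hence length at least $2m$.

More than $(T/2-1)^m=n$ non-backtracking walks of length $m$ start at a given vertex of $F$. So two of them end with the same edge. As $F$ is bipartite, they traverse this edge in the same direction. Removing it leaves two distinct non-backtracking walks of length $m-1$ with the same ends. Their union contains a cycle of length at most $2m-2$, a contradiction.

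By Lemma~\ref{lem:phases}, the ratio is at most $3+\ln(4n^{1/m})\le\frac1m\ln n+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $T=2\sqrt{sn}$, and suppose that $H$ carries a nonempty bipartite multigraph $F$ of minimum degree greater than $T/2$. Edge multiplicities in $F$ are at most $s$, so any vertex has more than $T/(2s)$ distinct neighbours. These lie on one side of $F$, so $F$ has more than $T^2/(4s)=n$ edges, a contradiction. By Lemma~\ref{lem:phases}, the ratio is at most $3+\ln T\le\frac12\ln(sn)+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
We use the standard method of randomized rounding with alterations. Let $c_v$ be the cost of $v$. Compute a vector $x\ge0$ that minimizes $L=\sum_vc_vx_v$ subject to $\sum_{v\in e}x_v\ge1$ for all edges $e$. Every cover has cost at least $L$.

Let $\mu$ be a rational number with $\frac12\ln n+2\le\mu\le\frac12\ln n+\frac52$. Pick each vertex $v$ independently with probability $\min\{1,\mu x_v\}$. Then, for each edge $e$ that was missed, add its cheapest vertex, whose cost we denote by $c(e)$. The first step has expected cost at most $\mu L$. Each edge is missed with probability at most $\exp(-\mu)$. Since $\mu\ge2$, an edge can be missed only if it belongs to the set $E'$ of edges in which every vertex has $x_v<1/2$.

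Order the vertices by nonincreasing degree, and let $f(e)$ be the first vertex of $e$. For $e\in E'$, the vertices of $e\setminus\{f(e)\}$ have total weight at least $1/2$ under $x$. Hence
\begin{equation}\label{eq:cheap}
c(e)\le2\sum_{v\in e\setminus\{f(e)\}}c_vx_v .
\end{equation}
Suppose that a vertex $v$ lies in $j$ edges $e$ with $f(e)\ne v$. By linearity their first vertices are distinct, and each has degree at least that of $v$, hence at least $j$. By linearity again, these $j$ vertices meet at least $j+(j-1)+\dots+1$ edges. So $j\le\sqrt{2n}$. Summing \eqref{eq:cheap} now gives $\sum_{e\in E'}c(e)\le2\sqrt{2n}\,L$. The expected total cost is therefore at most
\[
\bigl(\mu+2\sqrt{2n}\exp(-\mu)\bigr)L\le\bigl(\tfrac12\ln n+3\bigr)L.
\]
The quantity we have bounded is the cost of the picked vertices plus the sum of $c(e)$ over the missed edges. Its conditional expectations can be computed in polynomial time. So the random choices can be fixed one at a time without increasing the expectation.
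\end{proof}

\section{Dominating sets}\label{sec:dom}

\begin{proof}[Proof of Corollary~\ref{cor:dom}]
The dominating sets of an $n$-vertex graph are the covers of the hypergraph formed by its $n$ closed neighbourhoods. If the graph has no $C_4$, then two vertices have at most one common neighbour, so this hypergraph has codegrees at most $3$. The upper bound follows from Theorem~\ref{thm:upper}(a).

For the lower bound, we use the construction of Section~\ref{sec:mainproof} with $\theta=1/2$. We may assume that $|A|\ge\ell$, since otherwise $\val(G)$ can be computed in polynomial time. As before, we reject $G$ if $H_\omega$ has an empty edge.

Let $W_0$ be as in Lemma~\ref{lem:behrend}. For each $w\in W_0$, add to $H_\omega$ the edge $\{v_w(a,\sigma):(a,\sigma)\in A\times\Sigma\}$. These $q$ new edges partition $V$. Let $\Gamma$ be the incidence graph of the resulting hypergraph. Since $\alpha$ and $\beta$ are injective, $\Gamma$ is isomorphic to a subgraph of the incidence graph of $W\cup W_0$. So $\Gamma$ is bipartite, has girth at least $8$, and has at most $kq+qD+q\le2qD$ vertices.

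If $\val(G)=1$, then a minimum cover of $H_\omega$ together with the $q$ new edges dominates $\Gamma$. This set has size at most $q(|A|+1)\le(1+1/\ell)\,q|A|$.

Conversely, take any dominating set of $\Gamma$. Keep its members in $V$, replace each edge of $H_\omega$ in it by a vertex of that edge, and discard the rest. The result is a cover of $H_\omega$ of no larger size. So if $\val(G)\le(\ln N)^{-3}$ and $\omega$ is good, then every dominating set has size greater than $\rho\,q|A|$, by Lemma~\ref{lem:sound}.

For large $\ell$ and $N$, inequality \eqref{eq:gap} gives $\rho\ge(1+1/\ell)(\frac12-\varepsilon)\ln(2qD)$. As in Section~\ref{sec:mainproof}, a $(\frac12-\varepsilon)\ln n$-approximation algorithm would therefore imply $\NP=\ZPP$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{behrend46}
F.~A. Behrend.
\newblock On sets of integers which contain no three terms in arithmetical progression.
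\newblock {\em Proceedings of the National Academy of Sciences}, 32(12):331--332, 1946.

\bibitem{ds14}
I.~Dinur and D.~Steurer.
\newblock Analytical approach to parallel repetition.
\newblock In {\em Proceedings of the 46th ACM Symposium on Theory of Computing}, pages 624--633, 2014.

\bibitem{efr86}
P.~Erd\H{o}s, P.~Frankl, and V.~R\"odl.
\newblock The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent.
\newblock {\em Graphs and Combinatorics}, 2:113--121, 1986.

\bibitem{es63}
P.~Erd\H{o}s and H.~Sachs.
\newblock Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\newblock {\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem{feige98}
U.~Feige.
\newblock A threshold of $\ln n$ for approximating set cover.
\newblock {\em Journal of the ACM}, 45(4):634--652, 1998.

\bibitem{gs}
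V.~Guruswami and S.~Sandeep.
\newblock Approximate hypergraph vertex cover and generalized Tuza's conjecture.
\newblock arXiv:2008.07344, 2020. Journal version: {\em SIAM Journal on Discrete Mathematics}, 39:1312--1334, 2025.

\bibitem{htt24}
K.~Haymaker, M.~Tait, and C.~Timmons.
\newblock Hypergraphs of girth 5 and 6 and coding theory.
\newblock arXiv:2404.01839, 2024.

\bibitem{johnson74}
D.~S. Johnson.
\newblock Approximation algorithms for combinatorial problems.
\newblock {\em Journal of Computer and System Sciences}, 9(3):256--278, 1974.

\bibitem{kar00}
V.~S.~A. Kumar, S.~Arya, and H.~Ramesh.
\newblock Hardness of set cover with intersection 1.
\newblock In {\em Automata, Languages and Programming (ICALP 2000)}, Lecture Notes in Computer Science 1853, pages 624--635. Springer, 2000.

\bibitem{lovasz75}
L.~Lov\'asz.
\newblock On the ratio of optimal integral and fractional covers.
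\newblock {\em Discrete Mathematics}, 13:383--390, 1975.

\bibitem{ly94}
C.~Lund and M.~Yannakakis.
\newblock On the hardness of approximating minimization problems.
\newblock {\em Journal of the ACM}, 41(5):960--981, 1994.

\bibitem{moshkovitz15}
D.~Moshkovitz.
\newblock The projection games conjecture and the NP-hardness of $\ln n$-approximating set-cover.
\newblock {\em Theory of Computing}, 11(7):221--235, 2015.

\bibitem{mr10}
D.~Moshkovitz and R.~Raz.
\newblock Two-query PCP with subconstant error.
\newblock {\em Journal of the ACM}, 57(5), Article 29, 2010.

\bibitem{raz98}
R.~Raz.
\newblock A parallel repetition theorem.
\newblock {\em SIAM Journal on Computing}, 27(3):763--803, 1998.

\bibitem{rs78}
I.~Z. Ruzsa and E.~Szemer\'edi.
\newblock Triple systems with no six points carrying three triangles.
\newblock In {\em Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, pages 939--945. North-Holland, 1978.

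\bibitem{trevisan01}
L.~Trevisan.
\newblock Non-approximability results for optimization problems on bounded degree instances.
\newblock In {\em Proceedings of the 33rd ACM Symposium on Theory of Computing}, pages 453--461, 2001.

\end{thebibliography}
\end{document}
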